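# Radiation and nonexistence of $\mathcal{PT}$-symmetric sine-Gordon breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-periodic solutions of the sine-Gordon equation with weak, localized, $\mathcal{PT}$-symmetric gain and loss. The breather has been reported to persist when centered at the interface between gain and loss. We prove that, for the profile in question, it persists at no position and at no frequency. For every bounded, integrable, odd profile and every position, it can persist for at most a discrete set of frequencies. The obstruction is radiation in the odd harmonics, which we obtain in closed form. What survives at the interface is a breather with oscillatory tails. We construct it and determine the least possible tail, including the constant. Finally, for the original profile, weak gain and loss exclude all nonzero solutions that vanish at infinity, of any shape or amplitude, with frequency in a given compact subset of $(1/2,1)$.

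## I. Introduction

Media in which gain and loss are exchanged by a spatial reflection are invariant under the combined parity and time-reversal transformation $\mathcal{PT}$. The notion arose in quantum mechanics [1] and has been realized in optics [2] and electronics [3]. Such media are open, yet they often support families of coherent structures, as conservative ones do [4]. In Klein-Gordon field theories the symmetry is introduced through a damping coefficient that is odd in space [5].

Lu, Cuevas-Maraver and Kevrekidis [6] asked what such a term does to the sine-Gordon breather. From a formal second-order Melnikov calculation for frequencies above $1/2$, supported by numerics, they concluded that the breather persists at the interface between gain and loss and only there. This conclusion is quoted in the study of scattering by $\mathcal{PT}$-symmetric defects [7] and in the review [4].

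Much more is known about conservative perturbations. Birnir, McKean and Weinstein [8] and Denzler [9] proved rigidity of the breather under analytic changes of the nonlinearity, by testing the perturbation against the radiation modes. Solutions with small tails were constructed in [10,11]. Gomide, Guardia, Seara and Zeng [12] excluded small single-bump breathers for generic analytic odd nonlinearities and bounded the tails from above and below. Exact breathers do exist in suitably designed periodic media [13]. None of these results covers gain and loss.

Our aim is to give a rigorous answer to the question of [6]. The calculation there follows one scalar quantity, the Hamiltonian of the spatial dynamics. A localized solution must also meet a condition for every harmonic in the phonon band, and we show that $\mathcal{PT}$ symmetry does not enforce these conditions. The interface remains special, because it is where the tails can be smallest.

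The radiation modes of the breather and the formal theory of emission are classical [14,15]. The use of the Lax monodromy in Melnikov theory goes back to work such as [16], and its variation under loss or gain appears in [17]. We apply this idea to the monodromy over one period in *time*. To our knowledge, the closed form of the obstruction and the three theorems below are new.

In Section II we state the results, derive the obstruction and show that it does not vanish. In Section III we construct the solutions with minimal tails and prove the global nonexistence theorem. Section IV lists what remains open, and the Appendix proves a uniqueness lemma.

## II. Theoretical Analysis

We consider
$$u_{tt}-u_{xx}+\epsilon\gamma(x)u_t+\sin u=0,\tag{1}$$
where $\gamma$ is real, odd, bounded, integrable and nonzero. The profile of [6] is $\gamma_G(x)=xe^{-x^2/4}$. For $\epsilon=0$, $0<a<1$ and $\sigma=\sqrt{1-a^2}$, the breather is
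$$b=4\arctan\frac{\sigma\sin at}{a\cosh\sigma x}=\sum_{n=1,3,\dots}\frac8n e^{-n\rho(x)}\sin nat,\qquad \sinh\rho=\frac a\sigma\cosh\sigma x .\tag{2}$$

As in [6], we treat $x$ as the evolution variable. A solution of *frequency* $a$ has period $T=2\pi/a$ in $t$, and $(u,u_x)$ is continuous in $x$ with values in $H^1\times L^2$. We write $\langle\cdot\rangle$ for the average over $0\le t\le T$, a prime for $d/dx$, and $u_n=\langle ue^{-inat}\rangle$. We use the norm
$$\|u(x)\|^2=\sum_{n\in\mathbb Z}\left(|n^2a^2-1|\,|u_n|^2+|u_n'|^2\right),\tag{3}$$
with a vanishing weight replaced by $1$ if $1/a$ is an integer.

The nonlinearity is globally Lipschitz, so the Cauchy problem in $x$ is globally well posed. Solutions depend continuously on the data, on $\epsilon$ and, after rescaling the period, on $a$. Integration along characteristics shows the same for the trace $u_t(\cdot,0)\in L^2_{\rm loc}$. Solutions that are smooth in $t$ are dense, so identities need only be checked for them.

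The *tail* of a solution is
$$\tau(u)=\limsup_{|x|\to\infty}\ \min_{l\in\mathbb Z}\|u(x)-2\pi l\|,$$
and $u$ is *localized* if $\tau(u)=0$. An *approximating sequence* at $(a,x_0)$ consists of solutions $u^j$ with $0\ne\epsilon_j\to0$ and frequencies $a_j\to a$, such that $u^j\to b(x-x_0,t)$ locally uniformly. The breather *persists* at $(a,x_0)$ if there is an approximating sequence of localized solutions. No rate of convergence is assumed.

For odd $n>1/a$, let $k_n=\sqrt{n^2a^2-1}$ and
$$m_n(a,x_0)=\frac{4\sigma}{(n^2-1)a}\int_{\mathbb R}\gamma(x+x_0)\,(ik_n\tanh\sigma x-\sigma)(1+n\tanh\rho)\,e^{ik_nx-n\rho}\,dx .\tag{4}$$
These numbers decay exponentially in $n$. We set
$$\mathcal R(a,x_0)=\Big(\tfrac12\sum_{n>1/a,\ n\text{ odd}}|m_n|^2\Big)^{1/2}.$$

**Theorem 1 (nonpersistence).**

(a) If the breather persists at $(a,x_0)$, then $\mathcal R(a,x_0)=0$.

(b) For every $x_0$, the zeros of $\mathcal R(\cdot,x_0)$ have no accumulation point in $(0,1)$.

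(c) If $\gamma$ is supported in $[-L,L]$ and $aL<\pi/2$, then $\mathcal R(a,x_0)>0$ for every $x_0$.

(d) Let $h=\pi/(2\sigma)$. If $\gamma$ is holomorphic and bounded in a strip $|\mathrm{Im}\,x|<h'$ with $h'>h$, then
$$\lim_{n\to\infty}(na/2)^{1/3}e^{nah}\,m_n=-8\pi a\,\mathrm{Ai}(0)\,\gamma(x_0+ih).\tag{5}$$

The only complex zero of $\gamma_G$ is the origin. Hence *for $\gamma_G$ the breather persists at no frequency and no position.*

**Theorem 2 (minimal tails).** Suppose that $1/a$ is not an integer.

(a) Every approximating sequence at $(a,x_0)$ satisfies $\liminf\tau(u^j)/|\epsilon_j|\ge\mathcal R(a,x_0)$.

(b) If $\gamma\ge0$ on $(0,\infty)$ and $x_0\neq0$, then $\liminf\tau(u^j)/|\epsilon_j|^{1/2}>0$.

(c) At the interface the bound in (a) is attained. For all small $\epsilon$ there is a solution of frequency $a$ with $u(-x,-t)=-u(x,t)$ and
$$\sup_x\|(u-b)(x)\|\le C|\epsilon|,\qquad \tau(u)=|\epsilon|\,\mathcal R(a,0)+o(\epsilon).$$

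**Theorem 3 (no breathers of any amplitude).** Suppose that $\gamma\ge0$ on $(0,\infty)$ and that $\int|\gamma|e^{C|x|}dx<\infty$ for all $C$. Let $K\subset(1/2,1)$ be compact, with $\mathcal R(a,0)>0$ on $K$. For all sufficiently small $\epsilon\ne0$, the only solution with frequency in $K$ and $\|u(x)\|\to0$ as $|x|\to\infty$ is $u=0$. For $\gamma_G$ this applies to every compact $K\subset(1/2,1)$.

**Balance laws.** The quantities $H=\langle\frac12u_x^2+\frac12u_t^2+1+\cos u\rangle$ and $Q=\langle u_tu_x\rangle$ satisfy
$$H'=\epsilon\gamma Q,\qquad Q'=\epsilon\gamma\langle u_t^2\rangle,\qquad |Q|\le H.\tag{6}$$
Take an approximating sequence, and assume either that it is localized or that $1/a\notin\mathbb N$ and $\tau(u^j)\to0$. This suffices for Theorems 1(a), 2(a) and 2(b). We pass to subsequences freely and translate $x_0$ to the origin when writing $b$.

At infinity $H=2+O(\tau^2)$. By (6), $H\to2$ uniformly in $x$ as $j\to\infty$, so $\langle (u^j_t)^2\rangle$ is uniformly bounded. The breather also has $H\equiv2$. Therefore $\nabla u^j\to\nabla b$ in $L^2$ over a unit interval and one period, since we have weak convergence and convergence of norms. The Cauchy data thus converge at some $x$, and by continuous dependence at every $x$.

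The second law in (6) gives $|\epsilon\int\gamma\langle u_t^2\rangle dx|\le C\tau^2$. By (2), $P(x)=\langle b_t^2\rangle=16a^2/\sinh2\rho$, which is strictly decreasing in $|x|$. Under the hypotheses of Theorem 2(b),
$$\int_{\mathbb R}\gamma\langle (u^j_t)^2\rangle\, dx\ \to\ \int_0^\infty\gamma(x)\,[P(x-x_0)-P(x+x_0)]\,dx\ne0 .$$
This proves Theorem 2(b).

**The monodromy in time.** Let $\omega^2=1+k^2$ with $k$ real, and put $c=\cos\frac u2$, $s=\sin\frac u2$. We use the Lax pair (cf. [18])
$$A=\begin{pmatrix}ikc&-\frac12u_t+i\omega s\\ \frac12u_t+i\omega s&-ikc\end{pmatrix},\qquad B=\begin{pmatrix}-i\omega c&-\frac12u_x-iks\\ \frac12u_x-iks&i\omega c\end{pmatrix}.$$
With $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, it satisfies
$$A_t-B_x+\tfrac12[A,B]=\tfrac12(u_{tt}-u_{xx}+\sin u)J=-\tfrac12\epsilon\gamma u_tJ .$$

Define $\Phi\in SU(2)$ by solving $\Phi_x=\frac12A\Phi$ along $t=0$ and then $\Phi_t=\frac12B\Phi$. The defect $\Theta=\Phi^{-1}(\Phi_x-\frac12A\Phi)$ vanishes at $t=0$ and obeys $\Theta_t=\frac14\epsilon\gamma u_t\Phi^{-1}J\Phi$. Let $N(x)=\Phi(x,0)^{-1}\Phi(x,T)$. Since $A$ is periodic, $N'=N\Theta(x,T)$. We obtain the exact identity
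$$N'=\tfrac14\epsilon T\,\gamma(x)\,N\,\langle u_t\,\Phi^{-1}J\Phi\rangle .\tag{7}$$
All the matrices on the right are unitary, so $N(\pm\infty)$ exist.

Now choose $\omega=na$ with $n$ odd, and $k=\pm k_n$. The matrix $N$ is unitarily conjugate to the monodromy of $\Phi_t=\frac12B\Phi$, which equals $-I$ when $u=0$. First-order perturbation theory for this ordinary differential equation gives, in the operator norm,
$$|N(x)+I|=\tfrac14T\,|u_n'-iku_n|+O(\|u(x)\|^2).\tag{8}$$
The same holds near $u=2\pi l$, because adding $2\pi$ to $u$ conjugates $B$ by $J$. Thus $N$ measures the wave in the $n$th harmonic, and (7) says how much of that wave the medium produces.

**Evaluation on the breather.** Put $p=\cos\frac b4$, $q=\sin\frac b4$, $X=\sigma\tanh\sigma x$ and $Y=a\cot at$. The product $qY$ is smooth, and
$$b_x=-4Xpq,\quad b_t=4Ypq,\quad X_x=\sigma^2-X^2,\quad Y_t=-a^2-Y^2,\quad p^2X^2+q^2Y^2=p^2-a^2 .$$
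Substitution, using only these relations, shows that
$$\begin{pmatrix}\phi_1\\ \phi_2\end{pmatrix}=\begin{pmatrix}p\,(k+iX)\\ q\,(\omega-iY)\end{pmatrix}e^{i(kx-\omega t)/2}$$
solves both Lax equations, and that $|\phi_1|^2+|\phi_2|^2=k^2+\sigma^2$. Take this vector, normalized, as the first column of $\Phi$. The lower left entry of $\Phi^{-1}J\Phi$ is then $\psi/(k^2+\sigma^2)$, where
$$\psi=\phi_1^2+\phi_2^2=R\,e^{i(kx-\omega t)},\qquad R=k^2+a^2-\cos\tfrac b2+2ikXp^2-2i\omega Yq^2 .\tag{9}$$
This squared eigenfunction is the radiation mode of [14,8,9]. For all complex $k$ it solves $\mathcal L\psi=0$, where $\mathcal L=\partial_t^2-\partial_x^2+\cos b$. Moreover,
$$R=(k\pm i\sigma)^2+O(e^{-2\sigma|x|})\quad\text{as }x\to\pm\infty .\tag{10}$$

With $s=\sin\frac b2$, the relations above give
$$b_tR=(k^2+a^2+ikX)\,b_t-2(1-ikX)\,s_t+i\omega\,(2a^2s+b_{tt}).$$
By (2), $(b_t)_n=4ae^{-n\rho}$. From $s=-b_x/(2X)$ and $\rho'=X\tanh\rho$ we get $s_n=-2i\tanh\rho\;e^{-n\rho}$. For $\omega=na$ the terms combine into
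$$\langle b_t\psi\rangle=4a\,(ikX-\sigma^2)(1+n\tanh\rho)\,e^{ikx-n\rho}.\tag{11}$$
Since $k_n^2+\sigma^2=(n^2-1)a^2$, the integral of $\gamma\langle b_t\psi\rangle/(k^2+\sigma^2)$ equals $m_n$ for $k=k_n$, and $\overline{m_n}$ for $k=-k_n$.

**Proof of Theorems 1(a) and 2(a).** Apply (7) to $u^j$ with $\omega=na_j$. The matrices $\Phi$ converge locally uniformly to that of the breather, for which $N=-I$. Dominated convergence and (11) give
$$\liminf_j\frac{|N(+\infty)-N(-\infty)|}{|\epsilon_j|}\ge\tfrac14T|m_n| .$$
Write $Z_n^\pm=|u_n'\mp ik_nu_n|$. By (8), for either sign,
$$\liminf_{x\to\infty}\,[Z_n^\pm(x)+Z_n^\pm(-x)]\ge|\epsilon_j|\,(|m_n|-o(1))-C\tau(u^j)^2 .\tag{12}$$
For localized solutions the left side is zero, so $m_n=0$. This is Theorem 1(a).

For Theorem 2(a) we may assume $\tau(u^j)=O(\epsilon_j)$. The modes $\pm n$ contribute $(Z_n^+)^2+(Z_n^-)^2$ to (3). Square (12) and sum over both signs and finitely many $n$. This gives $2\tau^2\ge\epsilon_j^2(\sum|m_n|^2-o(1))$, and the claim follows as the number of terms grows. ∎

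**Proof of Theorem 1(b) and (c).** Let $f(x)=\gamma(x_0+x)-\gamma(x_0-x)$ for $x>0$. This function is nonzero. Otherwise $\gamma$ would be odd about $0$ and even about $x_0$, hence zero or periodic. For $\omega>1$ and $k=\sqrt{\omega^2-1}$, define
$$I_a(\omega)=\sigma\int_0^\infty f(x)\,(k\tanh\sigma x\cos kx-\sigma\sin kx)\Big(1+\frac\omega a\tanh\rho\Big)e^{-\omega\rho/a}\,dx .\tag{13}$$
Then $\mathrm{Im}\,m_n$ is a nonzero multiple of $I_a(na)$. We extend (13) to $a=0$ by setting $\sigma=1$ and replacing both $\rho/a$ and $(\tanh\rho)/a$ by $\cosh x$. The Appendix proves the following.

**Lemma.** Let $0\le a<1$. If $I_a(\omega)=0$ for all $\omega>1$, then $f=0$.

For (b), note that $m_n$ is real analytic in $a\in(1/n,1)$. Indeed,
$$e^{-\rho}=\frac{\theta}{1+\sqrt{1+\theta^2}},\qquad \tanh\rho=\frac1{\sqrt{1+\theta^2}},\qquad \theta=\frac{\sigma}{a\cosh\sigma x},$$
so the integrand of (4) extends to nearby complex $a$ and still decays exponentially.

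If the zeros of $\mathcal R$ accumulate at $a_*\in(0,1)$, then $m_n\equiv0$ on $(1/n,1)$ for every odd $n>1/a_*$. Fix $\omega>1$, take $a=\omega/n$ and let $n\to\infty$. Since $0<(1+n\tanh\rho)e^{-n\rho}\le1$, dominated convergence gives $I_0(\omega)=0$. This contradicts the Lemma.

For (c), replace $n$ by $\omega/a$ and $k_n$ by $k$ in the integral in (4), and multiply by $e^{ikx_0}$. The result is holomorphic for $\mathrm{Re}\,\omega>1$. For $\mathrm{Re}\,\omega\ge2$ it is bounded by $C|\omega|^2e^{L|\mathrm{Im}\,\omega|}$. If $\mathcal R=0$, it vanishes on an arithmetic progression of step $2a$.

Carlson's theorem [19] states that a function of exponential type in a right half-plane, of type less than $\pi/d$ on the boundary line, is identically zero if it vanishes on a real progression of step $d$. It applies because $L<\pi/(2a)$. Hence $I_a\equiv0$, which again contradicts the Lemma. ∎

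**Proof of Theorem 1(d).** In the strip $|\mathrm{Im}\,x|<h$ we have $\mathrm{Re}\cosh\sigma x>0$. So $\rho$ extends holomorphically there, with $\mathrm{Re}\,\rho>0$ and $|\mathrm{Im}\,\rho|<\pi/2$. Move the contour in (4) to $x=ih+y$, where
$$y=r-id(r),\qquad d(r)=\delta\min\{1,\max(|r|,n^{-1/3})\},\qquad r\in\mathbb R .$$
If $\delta>0$ is small, then for $|r|\ge n^{-1/3}$
$$\sinh(\mathrm{Re}\,\rho)\ge\mathrm{Re}\sinh\rho=\frac a\sigma\cosh\sigma r\,\sin\sigma d>\sinh ad .$$
Thus $\mathrm{Re}\,\rho-ad$ is positive there, and it grows linearly at infinity. As $k_n=na+O(1/n)$, the part $|r|\ge r_0$ of the integral is exponentially smaller than $e^{-nah}$, for any fixed $r_0>0$.

Near $y=0$ we have $\tanh\sigma x=\coth\sigma y$ and
$$\rho=i\arcsin\Big(\frac a\sigma\sinh\sigma y\Big)=ia\Big(y+\frac{y^3}6\Big)+O(y^5).$$
On the contour, with $r_0$ small, the exponential in (4) is therefore bounded by $Ce^{-nah-c'n|y|^3}$ for some $c'>0$. The factor $n^{-2}(ik_n\coth\sigma y-\sigma)(1+n\tanh\rho)$ is bounded, and on the scale $y\sim n^{-1/3}$ it tends to $-a^2/\sigma$. Rescale $y$ by $n^{1/3}$, apply dominated convergence, and use
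$$\int e^{-inay^3/6}\,dy=2\pi\,\mathrm{Ai}(0)\,(2/na)^{1/3}.$$
This gives (5). ∎

## III. Minimal Tails and Global Nonexistence

We split the phase space according to the free equation $w_{xx}=w_{tt}+w$. For $0\le n<1/a$ put $\kappa_n=\sqrt{1-n^2a^2}$, and collect
$$\xi_n=w_n'+\kappa_nw_n,\qquad \zeta_n=w_n'-\kappa_nw_n$$
into vectors $\xi$ and $\zeta$. Let $Z$ be the part of $w$ with $|n|>1/a$. If $w_{xx}=w_{tt}+w+g$, then
$$\xi'=\kappa\xi+O(\|g\|_{L^2}),\qquad \zeta'=-\kappa\zeta+O(\|g\|_{L^2}),\tag{14}$$
where $\kappa=\mathrm{diag}(\kappa_n)$. The part $Z$ evolves by a group of isometries, forced by $g$.

**Proof of Theorem 2(c).** We work in the invariant class of functions with only odd harmonics. There $\|w\|^2=|\xi|^2+|\zeta|^2+\|Z\|^2$ and $0<\kappa_n\le\sigma$. We call $w$ *symmetric* if $w(-x,-t)=-w(x,t)$. For a solution this means that $w(0,\cdot)$ is odd and $w_x(0,\cdot)$ is even, so it is enough to consider $x\ge0$.

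*Step 1: a bounded first-order correction.* Let $\mathcal Lv=-\gamma b_t$ or $\mathcal Lv=0$. Since $\cos b-1=O(e^{-2\sigma x})$, Gronwall's inequality gives $\|v\|=O(e^{\sigma x})$. Hence $g=O(e^{-\sigma x})$ in (14). Consequently there is a vector $\Gamma(v)$ such that, as $x\to\infty$,
$$\xi-e^{\kappa x}\Gamma(v)\to0,\qquad \zeta\to0,$$
and $Z$ approaches a free wave. In particular, $v$ is bounded when $\Gamma(v)=0$.

We claim that $\Gamma$ takes every value on the symmetric solutions of $\mathcal L\chi=0$. The Wronskian $W(v,\chi)=\langle v_x\chi-v\chi_x\rangle$ of two homogeneous solutions is constant. Let $S$ be the span of $b_x$, $b_t$, and the real and imaginary parts of (9) with $\omega=na$ and $k=i\kappa_n$, for odd $3\le n<1/a$. Evaluation at $+\infty$ using (10) shows that the Wronskians of $\chi$ with this basis of $S$ are real linear coordinates for $\Gamma(\chi)$.

If the claim failed, some nonzero $\varphi\in S$ would have zero Wronskian with every symmetric $\chi$. Evaluation at $x=0$ shows that $\varphi$ is then symmetric, so it also decays at $-\infty$. By (10), the modes with $n\ge3$ grow at $-\infty$ at distinct rates. Hence $\varphi$ is a combination of $b_x$ and $b_t$. These are invariant under $(x,t)\to(-x,-t)$, so $\varphi=0$, a contradiction.

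The claim provides a bounded symmetric solution $v$ of $\mathcal Lv=-\gamma b_t$.

*Step 2: minimizing its tail.* For odd $n>1/a$ and $k=\pm k_n$, let $W(x)=W(v,\psi)$. Then $W'=\gamma\langle b_t\psi\rangle$. Since $\psi(-x,-t)=\overline{\psi(x,t)}$, we also have $W(-x)=\overline{W(x)}$. By (10) and (11),
$$|\mathrm{Im}\,W(\infty)|=\tfrac12(k^2+\sigma^2)|m_n|,\qquad |W(\infty)|=(k^2+\sigma^2)\lim_{x\to\infty}|v_n'-ikv_n| .$$

The function $\mathrm{Im}\,\psi$ is a bounded symmetric homogeneous solution. Its Wronskian with $\psi$ is the nonzero real number $k(k^2+\sigma^2)^2$, and its Wronskian with each of the other modes is zero. By adding a series of these functions to $v$, we cancel $\mathrm{Re}\,W(\infty)$ for all $n$ and both signs.

This series converges in the norm (3), uniformly in $x$. Indeed, by (9) it is a combination of free waves of finite norm with four fixed, smooth, bounded coefficient functions. The corrected $v$ satisfies $\lim_{x\to\infty}\|v(x)\|=\mathcal R:=\mathcal R(a,0)$.

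*Step 3: the nonlinear problem.* Write $u=b+\epsilon w$. Then (14) holds with
$$g=\gamma(b_t+\epsilon w_t)+\epsilon^{-1}[\sin(b+\epsilon w)-\sin b]-w .$$
As long as $\|w\|\le\mathcal R+1$,
$$\|g\|_{L^2}\le C(e^{-\sigma x}+|\epsilon\gamma(x)|+\epsilon^2).\tag{15}$$

Fix $0<\eta<1/5$. We choose $x_1$ large and then $\epsilon$ small. For $|\lambda|\le2\eta$, use a fixed linear right inverse of $\Gamma$ to select a symmetric homogeneous solution $\chi_\lambda$ with $\Gamma(\chi_\lambda)=e^{-\kappa x_1}\lambda$. Give $w$ the Cauchy data of $v+\chi_\lambda$ at $x=0$.

On $[0,x_1]$ we have $w\to v+\chi_\lambda$ as $\epsilon\to0$, uniformly in $\lambda$. By Step 1, $w$ is bounded there independently of $\eta$, and at $x_1$
$$|\xi-\lambda|<\eta/2,\qquad |\zeta|<\eta,\qquad \|Z\|<\mathcal R+\eta/2 .$$

Follow the solution beyond $x_1$ while $|\xi|\le\eta$ and $\|w\|\le\mathcal R+1$. By (14) and (15), $|\zeta|$ stays below $\eta$, and $|\xi|$ is strictly increasing whenever it reaches $\eta$. Integrating (15) gives $\|Z\|\le\mathcal R+\eta$ up to $x=1/|\epsilon|$. Beyond that point $b$ is exponentially small in $1/|\epsilon|$, and
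$$2(H-2)=\epsilon^2\left[\|Z\|^2+2\,\mathrm{Re}\,(\xi\cdot\bar\zeta)+O(\epsilon)\right],\qquad |H'|\le C|\epsilon|^3|\gamma| .$$
Hence $\|Z\|^2\le(\mathcal R+\eta)^2+4\eta^2+O(\epsilon)$, and so $\|w\|\le\mathcal R+4\eta$. The solution can therefore leave our region only through $|\xi|=\eta$.

We finish with Ważewski's argument. Suppose that for every $\lambda$ there is a first point $x_\lambda\ge x_1$ at which $|\xi|\ge\eta$. The crossing is strict, so $x_\lambda$ is continuous in $\lambda$. Then $\lambda\mapsto\xi(x_\lambda)$ is a continuous map of the ball $|\lambda|\le2\eta$ without zeros. On the boundary it is within $\eta/2$ of the identity, which is impossible by degree theory.

Thus some $\lambda$ gives $\|w\|\le\mathcal R+4\eta$ for all $x\ge x_1$. Letting $\eta\to0$ slowly with $\epsilon$ gives the upper bound on the tail. Theorem 2(a) gives the matching lower bound. ∎

**Proof of Theorem 3.** All constants are uniform in $a\in K$. Let $u$ be a solution with $\|u(x)\|\to0$ at both ends.

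*Step 1: comparison with an unperturbed solution.* The flow in $x$ for $\epsilon=0$ has Lipschitz constant at most $e^{\Lambda|x|}$ for some $\Lambda$. Consider the unperturbed solution that has the Cauchy data of $u$ at $x=x_1$. By Duhamel's formula and the decay of $\gamma$, it converges as $x_1\to\infty$ to an unperturbed solution $u^+$, with
$$\|(u-u^+)(x)\|\le C|\epsilon|\int_x^\infty|\gamma(r)|\,e^{\Lambda(r-x)}\|u_t(r)\|_{L^2}\,dr .$$
In particular $\|u^+(x)\|\to0$ as $x\to+\infty$. Write $u_t=u_t^++(u-u^+)_t$, and absorb the second term in the finite supremum of $e^{\Lambda x}\|(u-u^+)(x)\|$. For small $\epsilon$ this yields
$$\|(u-u^+)(x)\|\le C|\epsilon|\,e^{-\Lambda x}\int_{\mathbb R}|\gamma(r)|\,e^{\Lambda r}\|u^+_t(r)\|_{L^2}\,dr .\tag{16}$$

*Step 2: the form of $u^+$.* For $a>1/2$ the hyperbolic modes are $n=0,\pm1$. Since $H=2$ on $u^+$, we have $\|Z\|\le C(|\xi|+|\zeta|)$ for large $x$. By (14), $|\xi|^2-|\zeta|^2$ then increases to zero, so $|\xi|\le|\zeta|$ and $u^+$ decays exponentially. It therefore lies on the three-dimensional stable manifold of the origin.

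Hirota's three-soliton formula [20] gives the kink-breather solutions [21] $4\arg F$, where
$$F=1+y^2+\frac{2\nu\sigma}{a}\,yz\cos\vartheta+i\Big[z(1+\nu^2y^2)+\frac{2\sigma}a\,y\cos\vartheta\Big].\tag{17}$$
Here
$$z=\alpha e^{-x},\quad y=\beta e^{-\sigma x},\quad \vartheta=a(t-t_0),\quad \nu=\frac{1-\sigma}{1+\sigma},\qquad \alpha\in\mathbb R,\ \beta\ge0 .$$
The linear part in $(\alpha,\beta e^{iat_0})$ spans the stable subspace, so this family covers the local stable manifold. The family is also invariant under translation. Hence $u^+=4\arg F$ for some choice of parameters.

If $F$ vanished, we would have $\nu z^2(1+\nu^2y^2)=1+y^2$ and $|z|(1+\nu^2y^2)\le2\sigma y/a$. These imply $(1+y^2)(1+\nu^2y^2)\le(1-\nu)^2y^2$, which is impossible. Inspection of $y=\infty$ and $z=\pm\infty$ then shows that $F/[(1+y^2)(1+|z|)]$ extends continuously, without zeros, to $0\le y\le\infty$, $-\infty\le z\le\infty$. Therefore
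$$u_t^+=-8\sigma y\sin\vartheta\;\frac{1+y^2-\nu z^2(1+\nu^2y^2)}{|F|^2},\qquad |u_t^+|\le\frac{Cy}{1+y^2}.\tag{18}$$

*Step 3: exclusion of all limits.* Suppose that there are nonzero solutions $u^j$ with $0\neq\epsilon_j\to0$ and $a_j\to a\in K$. Along a subsequence the phases converge, $\alpha_j\to\alpha\in[-\infty,\infty]$ and $\beta_j\to\beta\in[0,\infty]$. By (16), $u^j$ converges locally uniformly to the solution (17) with these limiting parameters.

The two end values of this limit differ exactly when $0<|\alpha|<\infty$. In that case the value at $+\infty$ is $0$. The same analysis started from $-\infty$ shows that, if the end values differ, the value at $-\infty$ is $0$. These statements are incompatible, so $\alpha\in\{0,\pm\infty\}$.

If $0<\beta<\infty$, the limit is a translate of $b$, up to a multiple of $2\pi$. Theorem 2(b) centers it at $x_0=0$. Theorem 1(a) then gives $\mathcal R(a,0)=0$, contrary to hypothesis.

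It remains to treat $\beta\in\{0,\infty\}$. We have $\beta_j>0$, since otherwise (16) would make $u^j$ a static kink or zero. Put $\mu_j=\beta_j/(1+\beta_j^2)$. By (16) and (18),
$$\|u_t^j(x)\|_{L^2}\le C\mu_je^{C|x|},\qquad u_t^j/\mu_j\to c_0\,e^{\mp\sigma x}\sin\vartheta\quad\text{in }L^2_t,$$
with $c_0\ne0$. The upper sign corresponds to $\beta=0$.

By (6), $\int\gamma\langle(u_t^j)^2\rangle dx=0$. Divide by $\mu_j^2$ and pass to the limit. We obtain $\int_0^\infty\gamma\sinh2\sigma x\,dx=0$, which is false because $\gamma\ge0$ on $(0,\infty)$ and $\gamma$ is nonzero. ∎

## IV. Conclusions & Future Challenges

We have shown that $\mathcal{PT}$ symmetry balances the energy of a breather at the interface but does not stop it from radiating. For the profile of [6], the breather persists nowhere. For nonresonant frequencies it is replaced at the interface by a solution whose smallest possible tail is $|\epsilon|\mathcal R+o(\epsilon)$. Away from the interface the tail is at least of order $|\epsilon|^{1/2}$. This need not conflict with the computations of [6], which were performed on a finite interval, where small tails are admissible.

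Several questions remain open. For a general profile, Theorem 1 leaves a discrete set of frequencies at each position, and we do not know whether exact breathers can occur there. Theorem 3 is restricted to compact subsets of $(1/2,1)$, and at lower frequencies one would have to treat bound states of several breathers. Our results concern weak gain and loss, and they do not address stability. It would be natural to relate the Floquet instabilities reported in [6] to the tails found here.

## Appendix: Proof of the Lemma

In this appendix $s$ denotes the coordinate $\rho/a$, which plays the role of imaginary time. The breather is singular on the curve
$$\Sigma:\quad \frac{\sinh as}{a}=\frac{\cosh\sigma x}{\sigma},\qquad x>0 .$$
For $a=0$ we read $a^{-1}\sinh as$ as $s$ and $a\coth as$ as $1/s$. Let $\varphi_k(x)=k\cos kx-\sigma\coth\sigma x\,\sin kx$. Then (13) becomes
$$I_a(\omega)=\int_\Sigma f(x)\,\varphi_k(x)\,(\omega+a\coth as)\,e^{-\omega s}\,ds .$$

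Both factors solve Pöschl-Teller equations. This suggests the operator
$$\mathcal D=-\partial_x^2-\partial_s^2+1+\frac{2\sigma^2}{\sinh^2\sigma x}+\frac{2a^2}{\sinh^2as}$$
on the quadrant $x,s>0$. Let $\mathcal G$ be its Dirichlet Green function.

The functions $\varphi_k=(\partial_x-\sigma\coth\sigma x)\sin kx$ are the Darboux transforms of the sine basis. They diagonalize the $x$ part of $\mathcal D$, with eigenvalue $k^2$ and measure $2\,dk/[\pi(k^2+\sigma^2)]$. There is no additional bound state, because $1/\sinh\sigma x\notin L^2(0,\infty)$. Separation of variables gives, for $s<\tilde s$,
$$\mathcal G(x,s;\tilde x,\tilde s)=\frac2\pi\int_0^\infty\frac{\varphi_k(x)\varphi_k(\tilde x)}{\omega(k^2+\sigma^2)^2}\,(\omega\cosh\omega s-a\coth as\,\sinh\omega s)\,(\omega+a\coth a\tilde s)\,e^{-\omega\tilde s}\,dk .$$

Consider the single-layer potential
$$V(x,s)=\int_\Sigma\mathcal G(x,s;\tilde x,\tilde s)\,f(\tilde x)\,d\tilde s .$$
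The added potentials in $\mathcal D$ are positive. So $\mathcal G$ lies between zero and the Dirichlet Green function of $1-\Delta$ on the half-plane $x>0$. The measure $f\,ds$ has bounded density with respect to arc length on $\Sigma$. Hence $V$ is bounded and continuous, and it tends to zero as $x\to0$.

For $s<\inf_\Sigma s$ we may exchange the two integrations, since $|\varphi_k|\le2k+\sigma$. The hypothesis $I_a\equiv0$ then gives $V=0$ in this strip. Off $\Sigma$, the function $V$ solves $\mathcal DV=0$ and is real analytic. It therefore vanishes in the whole connected region below $\Sigma$, and by continuity on $\Sigma$.

In the region above $\Sigma$, $V$ is bounded and has zero boundary values. The function $e^s$ is a supersolution that tends to infinity in that region. The maximum principle gives $|V|\le\delta e^s$ for every $\delta>0$. Thus $V\equiv0$, and so $f\,ds=\mathcal DV=0$. Since $ds/dx>0$ on $\Sigma$, we conclude that $f=0$. ∎
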